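\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sublemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{oque}[thm]{Open Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Bcal}{\mathcal{B}}
\DeclareMathOperator{\dist}{dist}

\title{Large edge-width with unknown weights:\\
finding the embedding in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a polynomial time algorithm that decides whether a graph has an embedding in some surface
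together with edge weights that make every face lighter than every non-contractible cycle, and that
finds both if they exist. Thomassen's algorithm from 1990 needs the edge lengths to be fixed in
advance. As a consequence, the Euler genus $g$ can be computed in time polynomial in the size of the
graph whenever there is an embedding whose face-width is at least $7\log_2 g+26$.
\end{abstract}

\section{Introduction}

For which graphs can an embedding of minimum genus be found efficiently? If the surface is fixed,
Mohar's algorithm does this in linear time \cite{Mohar99}. Without a bound on the genus the problem
is NP-hard, as Thomassen proved \cite{Thomassen89,Thomassen93}.

A classical tractable case of unbounded genus is that of \emph{large edge-width} (LEW) embeddings,
in which all faces are shorter than all non-contractible cycles. In 1990 Thomassen showed that such
embeddings have minimum genus, that a $3$-connected graph has at most one of them, and that it can be
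found in polynomial time \cite{Thomassen90}.

Whether an embedding is LEW depends on the convention that all edges have length one, and a single
long face destroys the property. So Thomassen also considered \emph{LEW-weight functions}: these are
edge weights under which all faces are lighter than all non-contractible cycles, see
\cite{Thomassen90} and \cite[Chapter 5]{MT}. We call an embedding \emph{weightable} if it has an
LEW-weight function. His theorems on minimality and uniqueness hold for all weightable embeddings.
His algorithm does not cover them, as it works with shortest cycles and so has to know the weights.

This leaves the problem of recognising the graphs that have a weightable embedding. Given the
embedding, suitable weights can be found by linear programming. The difficulty is that the embedding
and the weights are both unknown. To our knowledge, the complexity of this problem has been open. We
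settle it.

\begin{thm}\label{main}
There is a polynomial time algorithm that, given a connected graph $G$, either finds an embedding of
$G$ in a surface together with an LEW-weight function, or correctly reports that $G$ has no
weightable embedding in any surface.
\end{thm}

The algorithm starts by minimising a convex function of the edge weights that is defined from the
abstract graph alone. We show that, under any minimiser, the lightest members of a minimum cycle
basis span the same space as the faces of the unknown embedding. The minimum value, which we denote
by $\lambda(G)$, determines the genus.

\begin{thm}\label{genus}
The number $\lambda(G)$ can be computed in polynomial time. Every embedding of a connected graph $G$
has Euler genus at least $|E(G)|-|V(G)|+1-\lfloor\lambda(G)\rfloor$, and every weightable embedding
attains this bound.
\end{thm}

Weightable embeddings are plentiful: we show that logarithmic face-width is enough to guarantee an
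LEW-weight function. This gives the following, in which weights are no longer mentioned.

\begin{cor}\label{fw_cor}
There is a polynomial time algorithm with the following property. If the connected input graph $G$
has an embedding of some Euler genus $g\geq 2$ with face-width at least $7\log_2g+26$, then $g$ is
the Euler genus of $G$ and the algorithm returns an embedding of Euler genus $g$. If $G$ is
$3$-connected, it returns that very embedding.
\end{cor}

Here $g$ is not part of the input, and the polynomial does not depend on it.

Finally, Theorem~\ref{main} is sharp in the sense that the inequalities have to be strict. If faces
may be exactly as heavy as non-contractible cycles, then finding such an embedding is NP-hard, see
Proposition~\ref{ties}.

\vspace{.15cm}

{\bf Embeddings of large width.}
Archdeacon showed that no constant face-width forces an embedding to be unique or of minimum genus
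\cite{Archdeacon}. In particular, no constant face-width forces it to be weightable. Mohar
\cite{Mohar95} and Seymour and Thomas \cite{ST} proved that face-width of order $\log g/\log\log g$
forces uniqueness for $3$-connected graphs, and it is shown in \cite{Mohar95} that order $\log g$
forces minimality. So the new part of Corollary~\ref{fw_cor} is the algorithm. By contrast, deciding
whether a graph has an embedding of face-width at least three is NP-complete \cite{Mohar01}.

\vspace{.15cm}

{\bf Faces from the cycle space.}
The number $\lambda(G)$ is a Lagrangian relaxation of Mac Lane's planarity criterion \cite{MacLane};
see \cite{BD} for an exact version of that criterion on other surfaces. The closest algorithm we know
of is due to Friedman, who uses a linear program over the cycles of the graph of a simple polytope
to find its $2$-faces \cite{Friedman}. Our proof that the relaxation is tight rests on the theorem of
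Okamura and Seymour on planar multiflows \cite{OS}.

Once the span of the faces is known, we obtain the embedding by realising this span as the cut space
of a graph. This use of abstract duals goes back to Whitney \cite{Whitney32}. It was developed for
other surfaces by Abrams and Slilaty \cite{AS}, and for prescribed subspaces of the cycle space, such
as the span of the short cycles, by Carmesin \cite{Carmesin}.

\section{A convex bound on the number of faces}

The aim of this section is Lemma~\ref{recover}. It says that any weights for which our convex
function is small reveal the span of the faces.

We begin with conventions, following \cite{MT}. Graphs are finite, connected and simple unless we say
otherwise. Surfaces are closed and may be non-orientable. Embeddings are cellular. The
\emph{face-width} of an embedding is the least number of times that a non-contractible closed curve
meets the graph.

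A \emph{weight function} $w$ assigns a non-negative real number to every edge.\footnote{Insisting on
positive weights would change nothing. As the inequalities defining LEW-weight functions are strict,
one may add a small constant to all weights.} For an edge set $X$, we write $w(X)$ for its total
weight. The weight of a walk counts edges with multiplicity, and the weight $w(F)$ of a face $F$ is
that of its boundary walk. So $w$ is an LEW-weight function if $w(F)<w(C)$ for all faces $F$ and all
non-contractible cycles $C$. On the sphere this condition is empty.

We use two standard facts from topology. A contractible simple closed curve bounds a closed disc.
And a non-contractible closed walk traverses all edges of some non-contractible cycle. By the latter,
a lower bound on the weights of the non-contractible cycles holds for all non-contractible closed
walks.

Fix a graph $G$ with edge set $E$. Its \emph{cycle space} $\Zcal$ consists of the edge sets that
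have even degree at all vertices. It is a vector space over $\Fbb_2$ of dimension $|E|-|V(G)|+1$.
For a face $F$ of an embedding, let $\partial F\in\Zcal$ be the set of edges that its boundary walk
traverses exactly once. The \emph{face space} is the span of the sets $\partial F$. It is the cut
space of the dual graph. As the dual graph is connected, omitting any one face leaves a basis of the
face space. By Euler's formula, an embedding with $f$ faces has Euler genus
\begin{equation}\label{euler}
 \dim\Zcal-(f-1).
\end{equation}

\begin{dfn}
For a weight function $w$, let
\[
 \Psi(w)=2w(E)+\max_{I}\sum_{X\in I}\bigl(1-w(X)\bigr),
\]
where $I$ ranges over the linearly independent subsets of $\Zcal$, including the empty set. Let
$\lambda(G)$ be the minimum of $\Psi$ over $[0,1]^E$.
\end{dfn}

\begin{eg}\label{zero}
For $w=0$ we get $\Psi(w)=\dim\Zcal$. So $\lambda(G)\leq\dim\Zcal$.
\end{eg}

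\begin{eg}\label{grid}
Let $G$ be the toroidal $5\times5$ grid, which has $50$ edges and $25$ faces. Give all edges the
weight $1/5$. The only non-zero members of $\Zcal$ of weight less than one are the face boundaries,
and at most $24$ of them are independent. So $\Psi(w)=20+24/5$, which is less than the number of
faces.
\end{eg}

A \emph{minimum basis} for $w$ is a basis of $\Zcal$ of least total weight. By the exchange property,
for every $t$ the members of a minimum basis of weight at most $t$ span all members of $\Zcal$ of
weight at most $t$.

\begin{lem}\label{compute}
The number $\lambda(G)$, a rational $w\in[0,1]^E$ with $\Psi(w)=\lambda(G)$, and a minimum basis for
$w$ can be computed in polynomial time.
\end{lem}

\begin{proof}
Every member of $\Zcal$ is an edge-disjoint union of cycles, so some minimum basis consists of
cycles. For rational weights, Horton's algorithm \cite{Horton} finds one in polynomial
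time.\footnote{Zero weights do no harm. If $q$ is a common denominator of the weights, add
$1/(2q|E|^2)$ to all of them. A basis that is minimum for the new weights is minimum for the old
ones.} By the greedy algorithm for matroids, the maximum in the definition of $\Psi(w)$ is attained
by the set of those members of a minimum basis that have weight less than one.

Now $\lambda(G)$ is the minimum of $z$ over the polyhedron of all pairs $(w,z)$ such that
$w\in[0,1]^E$ and
\[
 z\geq 2w(E)+\sum_{X\in I}\bigl(1-w(X)\bigr)\qquad\text{for all independent }I\subseteq\Zcal.
\]
These inequalities have integer coefficients of absolute value at most $|E|+2$. By the first
paragraph, we can find a violated inequality in polynomial time if there is one. So the ellipsoid
method \cite{GLS} finds an exact optimal solution in polynomial time.
\end{proof}

\begin{lem}\label{lower}
Consider an embedding of $G$ with $f$ faces and face space $S$. For every weight function $w$ and
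every face $F$ the following hold.
\begin{enumerate}[(a)]
 \item $\Psi(w)\geq f-1+w(F)$.
 \item $\Psi(w)\geq f+w(F)-w(X)$ for every $X\in\Zcal\setminus S$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I$ consist of the sets $\partial F'$ for the $f-1$ faces $F'\neq F$. This is a basis of $S$. We
have $w(\partial F')\leq w(F')$, and the weights of all faces add up to $2w(E)$. So
\[
 2w(E)+\sum_{F'\neq F}\bigl(1-w(\partial F')\bigr)\geq f-1+w(F).
\]
This proves (a). For (b), use the independent set $I\cup\{X\}$ in place of $I$.
\end{proof}

\begin{lem}\label{recover}
Consider an embedding of $G$ with $f$ faces and face space $S$. Let $w$ be a weight function with
$\Psi(w)<f$. Then $\lfloor\Psi(w)\rfloor=f-1$, and the $f-1$ lightest members of any minimum basis
for $w$ form a basis of $S$.
\end{lem}

\begin{proof}
The first statement follows from Lemma~\ref{lower}(a). Let $t$ be the largest weight of a face. By
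Lemma~\ref{lower}(b), every $X\in\Zcal\setminus S$ satisfies $f>f+t-w(X)$; that is, $w(X)>t$. So
the members of $\Zcal$ of weight at most $t$ lie in $S$. They span $S$, since all sets $\partial F$
are among them. Hence the members of a minimum basis of weight at most $t$ form a basis of $S$. There
are $f-1$ of them, and all other members are heavier.
\end{proof}

\section{Flattening of discs}

This section is devoted to Lemma~\ref{upper}, which shows that weightable embeddings satisfy the
assumption of Lemma~\ref{recover} for some weights.

It is not enough to plug an LEW-weight function into $\Psi$. A light contractible cycle may enclose
much heavier faces, and each such cycle can increase $\Psi$. We remove this phenomenon by lowering
the weights inside discs. For that we need the following theorem.

\begin{thm}[Okamura and Seymour \cite{OS}]\label{os}
Let $J$ be a plane graph with non-negative capacities on its edges, and with non-negative demands on
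pairs of vertices of its outer face. Assume that the capacity of every cut is at least the total
demand of the pairs it separates. Then there is a fractional multicommodity flow that meets all
demands and respects the capacities.
\end{thm}

The packing of cuts in the next proof is the well-known polar form of this theorem, see \cite{HST}.
Recall that a \emph{bond} is a minimal non-empty cut.

\begin{lem}\label{flatten}
Let $J$ be a connected plane graph whose outer face is bounded by a cycle $C$, and let $w$ be a
weight function on $J$. Then there is a weight function $w'\leq w$ such that
\begin{enumerate}[(a)]
 \item any two vertices of $C$ have the same distance in $J$ under $w'$ as under $w$, and
 \item $w'(F)\leq w'(C)$ for every face $F$ of $J$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Bcal$ be the set of bonds of $J$ that contain an edge of $C$. Write $\dist(u,v)$ for the
distance in $J$ under $w$.

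\begin{sublem}\label{packing}
There are numbers $y_B\geq0$ for $B\in\Bcal$ such that
\[
 \sum_{B\ni e}y_B\leq w(e)\qquad\text{and}\qquad
 \sum_{B\text{ separates }u,v}y_B\geq\dist(u,v)
\]
for all edges $e$ of $J$ and all pairs $u,v$ of vertices of $C$.
\end{sublem}

\begin{proof}
Suppose not. By Farkas' Lemma there are capacities $c(e)\geq0$ and demands $d(u,v)\geq 0$ such that
the capacity of each $B\in\Bcal$ is at least the demand it separates, while
\begin{equation}\label{farkas}
 \sum_e c(e)w(e)<\sum_{\{u,v\}}d(u,v)\dist(u,v).
\end{equation}
Bonds outside $\Bcal$ separate no two vertices of $C$. Every cut is a disjoint union of bonds, and
each pair separated by the cut is separated by one of these bonds. So the capacity of every cut is at
least the demand it separates, and Theorem~\ref{os} provides a flow.

Let the cost of a path be its weight under $w$. The total cost of the flow is at most the left hand
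side of (\ref{farkas}), as the flow respects the capacities. It is at least the right hand side, as
the flow meets the demands. This is a contradiction.
\end{proof}

Put $w'(e)=\sum_{B\ni e}y_B$. Then $w'\leq w$. A path between two vertices $u$ and $v$ of $C$ meets
every bond that separates them. So its weight under $w'$ is at least $\dist(u,v)$, which gives (a).

Each $B\in\Bcal$ is a cycle of the plane dual of $J$ through the outer face. So $B$ has exactly two
edges on $C$, and every facial walk traverses edges of $B$ at most twice. Thus
$w'(F)\leq2\sum_By_B=w'(C)$, which gives (b).
\end{proof}

\begin{lem}\label{upper}
Let $G$ be embedded with $f$ faces in a surface other than the sphere. Let $\rho\leq1$. Assume that
there is a weight function $w_0$ under which all faces have weight at most $\rho$ and all
non-contractible cycles have weight at least one.

Then there is a non-zero $w\in[0,1]^E$ with $\Psi(w)\leq f-1+\rho$.
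\end{lem}

\begin{proof}
Consider the weight functions $w\leq w_0$ under which all non-contractible cycles have weight at
least one. They form a non-empty compact set. Pick $w$ in this set with $w(E)$ minimal. All faces have
weight at most $\rho$ under $w$. In particular $w\in[0,1]^E$. As the surface is not the sphere, there
is a non-contractible cycle, so $w$ is non-zero.

\begin{sublem}\label{inside}
If a cycle $C$ bounds a closed disc $D$, then $w(F)\leq w(C)$ for every face $F$ in $D$.
\end{sublem}

\begin{proof}
Let $J$ be the subgraph of $G$ drawn in $D$. It is connected, as $G$ is. Apply Lemma~\ref{flatten} to
$J$, and extend the resulting function $w'$ by $w$ outside $J$. It suffices to show that $w'=w$. By
the choice of $w$, this follows once we know that $w'(N)\geq1$ for every non-contractible cycle $N$.

Such a cycle $N$ is not included in $D$. So its edges in $J$ form disjoint paths, whose endvertices
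lie on $C$. Replace each of these paths by a path of $J$ with the same endvertices that is shortest
under $w$. As $D$ is simply connected, the resulting closed walk $N'$ is homotopic to $N$. Hence
$w(N')\geq1$. By Lemma~\ref{flatten}(a), we have $w'(N)\geq w(N')$.
\end{proof}

\begin{sublem}\label{light}
Every $X\in\Zcal$ with $w(X)<1$ is a sum of sets $\partial F$ for faces $F$ with $w(F)\leq w(X)$.
\end{sublem}

\begin{proof}
Write $X$ as an edge-disjoint union of cycles. Each of them has weight at most $w(X)<1$, so it is
contractible and bounds a disc. It is the sum of the sets $\partial F$ for the faces $F$ in that disc.
By Sublemma~\ref{inside}, these faces have weight at most $w(X)$.
\end{proof}

Let $I=\{X_1,\ldots,X_s\}$ attain the maximum in the definition of $\Psi(w)$. We may assume that
$w(X_1)\leq\ldots\leq w(X_s)<1$. By Sublemma~\ref{light}, the set $I$ lies in the face space, so
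$s\leq f-1$. Enumerate the faces so that $w(F_1)\leq\ldots\leq w(F_f)$.

We have $w(X_j)\geq w(F_j)$ for all $j\leq s$. Indeed, otherwise Sublemma~\ref{light} would put the
$j$ independent vectors $X_1,\ldots,X_j$ into the span of $\partial F_1,\ldots,\partial F_{j-1}$.
Since all terms $1-w(F_j)$ are non-negative, we conclude that
\[
 \Psi(w)\leq 2w(E)+\sum_{j=1}^{f-1}\bigl(1-w(F_j)\bigr)=f-1+w(F_f)\leq f-1+\rho.\qedhere
\]
\end{proof}

\begin{cor}\label{tight}
If $G$ has a weightable embedding with $f$ faces, then $\lambda(G)<f$.
\end{cor}

\begin{proof}
On the sphere we have $\dim\Zcal=f-1$, and we use Example~\ref{zero}. On any other surface, scale an
LEW-weight function so that the lightest non-contractible cycle has weight one. Then
Lemma~\ref{upper} applies with some $\rho<1$.
\end{proof}

\section{Removing and adding planar pieces}

The face space determines the embedding only if the graph is sufficiently connected. Here we prove
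Lemmas~\ref{core} and~\ref{extend}, which together reduce Theorem~\ref{main} to $3$-connected graphs.
In this section we allow parallel edges, but no loops.

The first lemma is a standard observation.

\begin{lem}\label{three}
In a weightable embedding, every closed curve that meets the graph at most twice is contractible.
\end{lem}

\begin{proof}
We may assume that the curve meets the graph, and does so only in vertices. Then it consists of at
most two arcs, each of which runs through a face. Such an arc splits the boundary walk of its face
into two subwalks, and it is homotopic to both. Replace each arc by the lighter subwalk, with respect
to an LEW-weight function. The resulting closed walk weighs no more than the heaviest face. So it is
contractible.
\end{proof}

A \emph{$1$-sum} glues two graphs at a vertex. A \emph{$2$-sum} glues two $2$-connected graphs along
an edge and deletes that edge. Every graph is built from its blocks by $1$-sums. By Tutte's
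decomposition theorem \cite{Tutte66}, every $2$-connected graph is built by $2$-sums from cycles,
bundles of parallel edges, and simple $3$-connected graphs. The latter are uniquely determined, and we
call them the \emph{$3$-connected components}. The decomposition can be computed in linear time
\cite{HT}. Both kinds of sums preserve planarity.

The following is a weighted version of a familiar property of embeddings of face-width at least
three, compare \cite[Section 5.5]{MT}.

\begin{lem}\label{core}
Let $G$ be a non-planar graph with a weightable embedding. Then $G$ has exactly one non-planar
$3$-connected component, and this component has a weightable embedding in the same surface.
\end{lem}

\begin{proof}
Fix the embedding and an LEW-weight function $w$. We use induction on the number of edges. If $G$ is
simple and $3$-connected, there is nothing to prove. Otherwise it suffices to write $G$ as a $1$-sum
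or $2$-sum of a planar graph and a graph $G'$ with fewer edges, such that $G'$ has a weightable
embedding in the same surface. Indeed, then $G'$ is non-planar, and it has the same non-planar
$3$-connected components as $G$.

{\bf Case 1:} some face $F$ has two corners at the same vertex $v$. Join these corners by an arc in
$F$. This gives a simple closed curve, which bounds a disc $\Delta$ by Lemma~\ref{three}. There are
edges at $v$ on both sides of the curve. Obtain $G'$ by deleting all vertices and edges in the
interior of $\Delta$. The faces inside $\Delta$ disappear, and $F$ is replaced by a disc whose
boundary walk is a subwalk of that of $F$. So $w$ restricts to an LEW-weight function for $G'$. The
graph $G$ is a $1$-sum of $G'$ and the planar graph drawn in $\Delta$.

{\bf Case 2:} there is no such face. Then all faces are bounded by cycles. Moreover $G$ is
$2$-connected, since a face with a corner between edges of different blocks would visit their common
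vertex twice.

\begin{sublem}\label{disc}
There is a closed disc $\Delta$ that contains at least two edges and whose boundary meets $G$ in
exactly two points, which are vertices $x$ and $y$.
\end{sublem}

\begin{proof}
First assume that two parallel edges join $x$ and $y$. Pushing both edges into incident faces shows
that they form a contractible cycle, by Lemma~\ref{three}. Enlarge the disc it bounds slightly,
keeping $x$ and $y$ on its boundary.

Now assume that $G$ is simple. Then it has a separator $\{x,y\}$. Pick a component of $G-x-y$. Colour
the edges incident with it red and all other edges blue, with one exception: if there is an edge
$xy$, it gets the colour of the next edge in the rotation at $x$. Both colours occur at $x$, so there
are two corners at $x$ where the colour changes. Their faces are distinct. Both contain $y$, since
only $x$ and $y$ are incident with edges of both colours.

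Join $x$ to $y$ by an arc in each of these two faces. By Lemma~\ref{three} the two arcs bound a disc
$\Delta$. The edges at $x$ that lie in $\Delta$ form one of the two intervals between the chosen
corners. By our exception, this interval does not consist of the edge $xy$ alone. So $\Delta$ has a
vertex in its interior, and hence contains at least two edges.
\end{proof}

Let $J$ be the subgraph drawn in $\Delta$. The boundary of $\Delta$ consists of two arcs, lying in
faces $F_1$ and $F_2$. These faces are distinct. Otherwise the two arcs would bound a disc within that
face, and this disc together with $\Delta$ would make the surface a sphere. So the arc in $F_i$ splits
$F_i$ into a part inside $\Delta$ and a part outside. The inner part is bounded by the arc and an
$x$--$y$ path $P_i$ of $J$.

Obtain $G'$ by replacing $J$ by a single edge from $x$ to $y$, drawn in $\Delta$. As its weight take
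the distance between $x$ and $y$ in $J$, which is at most $w(P_1)$ and at most $w(P_2)$. The embedding
remains cellular, and no face gets heavier. Every cycle of $G'$ through the new edge is homotopic to a
closed walk of $G$ of the same weight. So we have an LEW-weight function for $G'$. The graph $G$ is a
$2$-sum of $G'$ and the planar graph obtained from $J$ by adding an edge from $x$ to $y$.
\end{proof}

\begin{lem}\label{extend}
Let $G$ be an embedded graph, and let $G_0$ be a subgraph whose induced embedding is cellular. Then
every LEW-weight function for $G_0$ extends to one for $G$. For rational weights, an extension can be
found in polynomial time.
\end{lem}

\begin{proof}
Add the missing edges one at a time, in such an order that each has an endvertex in the graph built so
far. If the other endvertex is new, give the edge weight zero. Otherwise the edge splits a face in
two, and splits the boundary walk of that face into two walks $W_1$ and $W_2$. Give it the weight
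$\min\{w(W_1),w(W_2)\}$. Each of the two new faces then has weight at most $w(W_1)+w(W_2)$, the weight
of the old face.

In either case, the embedding remains cellular and the largest weight of a face does not increase.
Every new cycle is homotopic to an old closed walk of the same weight. So we keep an LEW-weight
function. All new weights are sums of old weights and are bounded by the weight of the heaviest face,
so they have polynomial size.
\end{proof}

\begin{eg}
Every embedding in the torus that includes a subdivision of the embedded grid of Example~\ref{grid} is
weightable, however long its faces are.
\end{eg}

\section{Constructing weights from face-width}

Next we prove Lemma~\ref{fw}, which is needed only for Corollary~\ref{fw_cor}. The proof removes
neighbourhoods with geometrically distributed radii, as in the decompositions of Linial and Saks
\cite{LS} and Bartal \cite{Bartal}. The idea of working around $O(g)$ shortest paths, in order to
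lose only a factor $\log g$, appears in work of Lee and Sidiropoulos \cite{LeeSid}.

\begin{lem}\label{fw}
Every embedding of Euler genus $g\geq2$ and face-width at least $7\log_2g+26$ is weightable.
\end{lem}

\begin{proof}
Let $G$ be the embedded graph. Put $L=\lfloor\log_{3/2}(4g)\rfloor+1$. Then $(2/3)^L<1/(4g)$. Since
$4/\log_2(3/2)<7$, the face-width is greater than $4(L+2)$.

The \emph{radial graph} $R$ has a node for each vertex and each face of $G$, and for each corner an
edge joining its vertex to its face. It is cellularly embedded in the same surface, and meets $G$ only
in vertices. Let $T$ be a breadth-first search tree of $R$ rooted at a vertex of $G$. Take a spanning
tree of the dual of $R$ that uses no edge of $T$. By Euler's formula, exactly $g$ edges are in neither
tree. Deleting $T$ and these $g$ edges from the surface leaves an open disc.

Let $P_1,\ldots,P_{2g}$ be the paths in $T$ from the root to the ends of the $g$ edges. Pruning the
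remaining branches of $T$ keeps the complement an open disc. So every non-contractible cycle of $G$
has a vertex on some $P_j$.

As $g\geq2$, the universal cover of the surface is the plane, and the fundamental group is
torsion-free. Let $\tilde G$ be the lift of $G$. For now fix $j$, and fix a lift $\tilde P$ of $P_j$.
Let $\tilde A_0$ be the set of vertices of $\tilde G$ on $\tilde P$. Let $\tilde A_{i+1}$ consist of
all vertices of those faces that have a vertex in $\tilde A_i$. These sets are finite and increasing,
and for $i\geq1$ they induce connected subgraphs of $\tilde G$.

\begin{sublem}\label{inj}
The covering map is injective on $\tilde A_{L+2}$.
\end{sublem}

\begin{proof}
Put $s=L+2$. Suppose that distinct vertices $x,y\in\tilde A_s$ have the same image. In the lift of $R$
they are joined to $\tilde P$ by walks of length at most $2s$. So the images of the other ends of
these walks have distance at most $4s$ in $R$. As $P_j$ is a shortest path, the subpath of $\tilde P$
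between these ends has length at most $4s$. Altogether we get a walk of length at most $8s$ from $x$
to $y$. Its image is a non-contractible closed curve that meets $G$ at most $4s$ times. This
contradicts the bound on the face-width.
\end{proof}

Let $1\leq i\leq L+1$. Since $\tilde G$ is the graph of a locally finite tiling of the plane by
bounded discs, $\tilde G-\tilde A_i$ has exactly one infinite component $U_i$. Let $\tilde B_i$ be the
set of edges with exactly one endvertex in $U_i$. Each of them joins $\tilde A_i$ to
$\tilde A_{i+1}\setminus\tilde A_i$. We denote the images of $\tilde A_i$ and $\tilde B_i$ in $G$ by
$A^j_i$ and $B^j_i$.

\begin{sublem}\label{rings}
The following hold for $1\leq i\leq L+1$.
\begin{enumerate}[(a)]
 \item Every non-contractible cycle that meets $A^j_i$ has at least two edges in $B^j_i$.
 \item Every facial walk traverses edges of $B^j_i$ at most twice.
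 \item If a face has an edge in $B^j_i$, then its vertex set is included in $A^j_{i+1}$ but not in
 $A^j_i$.
\end{enumerate}
\end{sublem}

\begin{proof}
For (a), lift the cycle to a two-way infinite path through a vertex of $\tilde A_i$. Both its tails
lie in $U_i$. So the path has two edges in $\tilde B_i$. Their images are distinct by
Sublemma~\ref{inj}.

Now let $F$ be a face with an edge in $B^j_i$. Each traversal of such an edge by $F$ lifts to a
traversal of an edge of $\tilde B_i$ by a lift of $F$. This lift meets $\tilde A_i$, so all its
vertices are in $\tilde A_{i+1}$. By Sublemma~\ref{inj}, only one lift $\tilde F$ of $F$ has that
property. It has a vertex in $\tilde A_{i+1}\setminus\tilde A_i$, and the image of this vertex is not
in $A^j_i$, again by Sublemma~\ref{inj}. This gives (c).

Both $U_i$ and $\tilde G-U_i$ are connected. If the boundary walk of $\tilde F$ passed between them at
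least four times, we would find two disjoint paths outside $\tilde F$ whose ends alternate around
$\tilde F$. This is impossible in the plane, which gives (b).
\end{proof}

Choose independent random radii $r_1,\ldots,r_{2g}\in\{1,\ldots,L+1\}$ such that
$\Pbb(r_j>i)=(2/3)^i$ for $0\leq i\leq L$. Then
\begin{equation}\label{half}
 \Pbb(r_j=i)=\tfrac12\,\Pbb(r_j>i)\qquad\text{for }1\leq i\leq L.
\end{equation}
Let $Y$ be the set of those edges that, for some $j$, lie in $B^j_{r_j}$ and have no endvertex in any
set $A^h_{r_h}$ with $h<j$. Put $w(e)=\Pbb(e\in Y)$. We show that $w$ is an LEW-weight function.

Let $C$ be a non-contractible cycle. It has a vertex on one of the paths $P_j$. So for any choice of
the radii there is a least $j$ such that $C$ meets $A^j_{r_j}$. By Sublemma~\ref{rings}(a), the cycle
$C$ has at least two edges in $Y$. Hence $w(C)\geq2$.

Let $F$ be a face. Call an index $j$ \emph{active} if $F$ has an edge in $B^j_{r_j}$ and no set
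$A^h_{r_h}$ with $h<j$ contains all vertices of $F$. By Sublemma~\ref{rings}(b), the weight $w(F)$ is
at most twice the expected number of active indices. By Sublemma~\ref{rings}(c), for each $j$ there is
at most one $i$ such that $F$ has an edge in $B^j_i$. Denote it by $t_j$ if it exists. An index $j$
can be active only if $t_j$ exists and $r_j=t_j$.

The expected number of active indices with $t_j=L+1$ is at most $2g(2/3)^L<1/2$. Let $M$ be the set of
indices with $t_j\leq L$. For $j\in M$, let $Q_j$ be the event that $r_h\leq t_h$ for all $h\in M$
with $h<j$. If $r_h>t_h$, then $A^h_{r_h}$ contains all vertices of $F$. So $Q_j$ holds whenever $j$
is active. As $Q_j$ is independent of $r_j$, equation (\ref{half}) yields
\[
 \sum_{j\in M}\Pbb(j\text{ is active})\leq\sum_{j\in M}\Pbb(Q_j\text{ and }r_j=t_j)
 =\frac12\sum_{j\in M}\Pbb(Q_j\text{ and }r_j>t_j)\leq\frac12.
\]
The last step uses that the events in the last sum are disjoint. So the expected number of active
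indices is less than one, and $w(F)<2$.
\end{proof}

\section{Finding the embedding}

We now have all the ingredients for the results stated in the Introduction.

\begin{proof}[Proof of Theorem~\ref{genus}.]
Lemma~\ref{compute} computes $\lambda(G)$. By Lemma~\ref{lower}(a), every embedding with $f$ faces
satisfies $f-1\leq\lfloor\lambda(G)\rfloor$. By Corollary~\ref{tight}, equality holds if the embedding
is weightable. Now use (\ref{euler}).
\end{proof}

The algorithm relies on three further known results.
\begin{enumerate}[(K1)]
 \item If a $3$-connected graph is embedded with face-width at least three, then all faces are bounded
 by cycles, and the dual graph is simple and $3$-connected \cite[Section 5.5]{MT}.
 \item Given a basis of a subspace of $\Fbb_2^E$, one can decide in polynomial time whether the
 subspace is the cut space of a connected multigraph with edge set $E$, and construct such a
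 multigraph \cite{Tutte60,BW}. If one such multigraph is simple and $3$-connected, then all of them
 have the same stars \cite{Whitney33}. Here the \emph{star} of a vertex is its set of incident edges.
 \item In an embedded graph with non-negative rational weights, a lightest non-contractible cycle can
 be found in polynomial time \cite{Thomassen90,EH}.
\end{enumerate}

\begin{lem}\label{test}
Given an embedding, one can decide in polynomial time whether it is weightable, and if so find a
rational LEW-weight function.
\end{lem}

\begin{proof}
After scaling, we are asking for a weight function $w$ and a number $t$ such that $w(F)\leq t$ for all
faces $F$ and $w(C)\geq t+1$ for all non-contractible cycles $C$. These are linear inequalities with
integer coefficients of absolute value at most two. By (K3) a violated one can be found in polynomial
time, so the ellipsoid method \cite{GLS} applies.
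\end{proof}

\begin{lem}\label{candidate}
There is a polynomial time algorithm that, given a non-planar $3$-connected graph $K$, returns at most
one embedding of $K$, and has the following property. If $\Pi$ is a weightable embedding of $K$, then
the algorithm returns $\Pi$.
\end{lem}

Here we identify embeddings that have the same facial walks.

\begin{proof}
The algorithm has four steps.
\begin{enumerate}[1.]
 \item Using Lemma~\ref{compute}, compute $\lambda(K)$, a minimiser $w$ of $\Psi$, and a minimum basis
 for $w$.
 \item Let $S$ be the span of the $\lfloor\lambda(K)\rfloor$ lightest members of this basis. There are
 that many members by Example~\ref{zero}.
 \item Using (K2), find a connected multigraph $H$ with edge set $E(K)$ and cut space $S$. Stop if
 there is none.
 \item Check that every star of $H$ is the edge set of a cycle of $K$, and that attaching a disc to
 $K$ along each of these cycles gives a closed surface. If so, return this embedding.
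\end{enumerate}
The last check is elementary: each edge must lie on two discs, and the discs at each vertex must form
a single cyclic sequence.

Let $\Pi$ be a weightable embedding of $K$, say with $f$ faces. By Corollary~\ref{tight} we have
$\Psi(w)<f$. So by Lemma~\ref{recover}, the space $S$ is the face space of $\Pi$, which is the cut
space of the dual graph of $\Pi$. Hence Step~3 succeeds.

By Lemma~\ref{three} and (K1), the faces of $\Pi$ are bounded by cycles and its dual graph is simple
and $3$-connected. By (K2), the stars of $H$ are those of the dual graph. That is, they are the facial
cycles of $\Pi$. So Step~4 returns $\Pi$.
\end{proof}

\begin{rem}
We do not claim that the minimiser $w$ is an LEW-weight function. The proof of Lemma~\ref{recover}
only shows that the faces are lighter than the cycles outside the face space. It says nothing about
non-contractible cycles that separate the surface. This is why we compute new weights once the
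embedding is known.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{main}.]
If $G$ is planar, return a plane embedding with unit weights. Otherwise compute the $3$-connected
components of $G$. Report failure unless exactly one of them is non-planar; call that one $K$. Run the
algorithm of Lemma~\ref{candidate} on $K$, and test its output with Lemma~\ref{test}. Report failure
if there is no output or the output is not weightable. By Lemmas~\ref{core} and~\ref{candidate}, we
never report failure when $G$ has a weightable embedding.

If we have not reported failure, we hold an embedding of $K$ with an LEW-weight function. The graph $G$
arises from $K$ by $2$-sums with planar graphs along edges of $K$, followed by $1$-sums with planar
graphs. Draw each summand of the first kind in a thin disc around its edge, and each summand of the
second kind in a small disc at its vertex. This gives an embedding of $G$ that includes a subdivision
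of $K$, embedded in the same way as $K$.

For each edge of $K$, put its weight on one edge of the corresponding path and give the other edges of
that path weight zero. This is an LEW-weight function for the subdivision. Extend it to $G$ by
Lemma~\ref{extend}, and return the result.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{fw_cor}.]
By Lemma~\ref{fw} the given embedding is weightable. So the algorithm of Theorem~\ref{main} returns a
weightable embedding. By Theorem~\ref{genus}, both embeddings have minimum Euler genus. In particular
$G$ is not planar. If $G$ is $3$-connected, the two embeddings agree by Lemma~\ref{candidate}.
\end{proof}

It remains to discuss ties. Call an embedding \emph{weakly weightable} if there is a weight function
under which all faces have weight at most one and all non-contractible cycles have weight at least
one.

\begin{prop}\label{ties}
Unless $\mathrm{P}=\mathrm{NP}$, no polynomial time algorithm finds a weakly weightable embedding of
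every graph that has one.
\end{prop}

\begin{proof}
It is NP-complete to decide whether a graph triangulates a surface \cite{Thomassen93}. Assume that $G$
does, with $f'=2|E(G)|/3$ faces. The constant weight $1/3$ shows that this triangulation is weakly
weightable. We claim that every weakly weightable embedding of $G$ is a triangulation. Given the
claim, we could solve the NP-complete problem by running the supposed algorithm for its allotted time
and checking whether it outputs a triangulation.

So consider a weakly weightable embedding of $G$ with $f$ faces. As all faces have length at least
three, it suffices to show that $f\geq f'$. On the sphere this follows from (\ref{euler}). Otherwise,
Lemma~\ref{upper} with $\rho=1$ gives a non-zero weight function $w$ with $\Psi(w)\leq f$. Some face of
the triangulation has positive weight under $w$. So $\Psi(w)>f'-1$ by Lemma~\ref{lower}(a). Hence
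$f\geq f'$.
\end{proof}

\section{Concluding remarks}

Our algorithm uses the ellipsoid method twice, whereas the algorithm for unit weights in
\cite{Thomassen90} is combinatorial.

\begin{oque}
Is there a combinatorial polynomial time algorithm for finding weightable embeddings?
\end{oque}

Lemma~\ref{recover} is a statement about homology, but Lemma~\ref{upper} uses homotopy: it needs light
cycles to bound discs, so that Theorem~\ref{os} applies. Our proof therefore does not cover weights
under which some non-contractible separating cycle is light.

\begin{oque}
Can one decide in polynomial time whether a graph has an embedding and a weight function under which
every face is lighter than every cycle that does not separate the surface?
\end{oque}

We have not optimised the constants in Lemma~\ref{fw}. By \cite{Archdeacon}, the face-width has to
grow with the genus. In view of the uniqueness theorems of \cite{Mohar95,ST}, we ask the following.

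\begin{oque}
Is there a constant $c$ such that every embedding of large Euler genus $g$ and face-width at least
$c\log g/\log\log g$ is weightable?
\end{oque}

\end{document}
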